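\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\title{On the Hausdorff dimension of invariant measures of overlapping IFS with place-dependent probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
We study finite or countable systems of similarities of the line which contract on average and are driven by an ergodic process. With no separation assumption, we prove that the invariant measure has dimension $\min\{1,h/\chi\}$ as soon as the contraction ratios form a weak Bernoulli process. This gives the exact overlaps conjecture for a large class of place-dependent probabilities. We also show that for countable systems the conjecture fails for general ergodic measures, and that its $L^q$ version fails as well.
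\end{abstract}

\section{Introduction and statement of results}

This paper asks when the dimension of a measure invariant for an iterated function system equals the ratio of entropy to Lyapunov exponent. Jaroszewska and Rams \cite{JR} obtained an upper bound of this form for systems which only contract on average and have measurable, place-dependent probabilities. For similarities of the line, the opposite inequality is the subject of the exact overlaps conjecture. Hochman \cite{H} proved it for constant probabilities under exponential separation. His theorem was extended to $L^q$ dimensions in \cite{Shm} and to systems contracting on average in \cite{KK1}. Exponential separation does not follow from the absence of exact overlaps (\cite{Ba}, \cite{BK}). It was removed only recently, in \cite{OA} and \cite{KK2}, for finitely many contractions chosen independently. When the maps are not chosen independently, the formula is known under exponential separation \cite{JRa} and for almost all parameters in transversal families \cite{BSSS}.

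We treat dependent choices without any separation. Let $\cI$ be finite or countable and let $S_i(x)=r_ix+d_i$, $r_i\ne0$, for $i\in\cI$. Let $\omega=(\omega_n)_{n\in\Z}$ be a stationary ergodic process with values in $\cI$, and put $\rho_n=r_{\omega_n}$. Logarithms are to base $2$, and $H$ is the Shannon entropy. We assume that
\begin{equation}\label{eqn:ass}
\begin{gathered}
H(\omega_1)<\infty,\qquad \E\big(\big|\log|\rho_1|\big|+\log^+|d_{\omega_1}|\big)<\infty,\\
\chi:=-\E\log|\rho_1|>0 .
\end{gathered}
\end{equation}
For finite $\cI$ only the last condition is a restriction. Denote
\[
g_n=S_{\omega_1}\circ\dots\circ S_{\omega_n},\qquad h=\lim_{n\to\infty}\frac1nH(g_n),
\]
and let $\mu$ be the law of $\lim g_n(0)$. The system has {\it no exact overlaps} if different words give different maps. In that case $h$ is the Kolmogorov--Sinai entropy of $\omega$. Our only further assumption concerns the ratios:
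\begin{itemize}
\item[(P)] the joint law of $(\rho_n)_{n\le0}$ and $(\rho_n)_{n\ge1}$ is absolutely continuous with respect to the product of their laws.
\end{itemize}

\begin{thm}\label{thm:dim}
If \eqref{eqn:ass} and {\rm(P)} hold, then
\begin{equation}\label{eqn:dim}
\dim_H(\mu)=\min\Big\{1,\frac h\chi\Big\}.
\end{equation}
\end{thm}

Condition (P) holds whenever $(\rho_n)$ is weak Bernoulli. The translations may depend on each other and on the ratios in an arbitrary way. Theorem \ref{thm:dim} contains the dimension formula of \cite{OA} and \cite{KK2}, and the proof does not use that formula.

Now let $p_i:\R\to[0,1]$ be Borel functions with $\sum_ip_i\equiv1$, and let $\mu=\sum_iS_{i*}(p_i\mu)$ be an ergodic invariant distribution. The letters chosen by the corresponding stationary Markov chain, read backwards, form a process $\omega$ as above.

\begin{cor}\label{cor:place}
Assume \eqref{eqn:ass} and one of the following conditions:
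\begin{itemize}
\item[a)] $\displaystyle\sum_{n\ge1}\int\sup_{|y-x|<2^{-n}}\sum_i\Big(\sqrt{p_i(x)}-\sqrt{p_i(y)}\Big)^2\mu(dx)<\infty$;
\item[b)] for every $r$, the function $\sum_{i:\,r_i=r}p_i$ is constant.
\end{itemize}
Then \eqref{eqn:dim} holds. If there are no exact overlaps, it reads
\[
\dim_H(\mu)=\min\bigg\{1,\ \frac{\int\sum_ip_i\log p_i\,d\mu}{\int\sum_ip_i\log|r_i|\,d\mu}\bigg\}.
\]
\end{cor}

For finite $\cI$, condition a) holds for all Dini continuous probabilities. They may vanish on parts of the space, a case which \cite{JR} asked to include. For positive Dini continuous probabilities and no exact overlaps, the bound of \cite{JR} is thus attained unless it exceeds $1$. In case b) no continuity is needed.

One might expect \eqref{eqn:dim} to hold for every ergodic process, as it does in \cite{JRa}. Our second result shows that it does not, even for uniformly contracting systems.

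\begin{thm}\label{thm:drop}
For every $\epsilon>0$ there are $\lambda\in(0,1/4)$, a countable set $\mathsf R\subset[\lambda/2,2\lambda]$ and a finite set $\mathsf D\subset\R$ such that the system $\{x\mapsto rx+d:r\in\mathsf R,\ d\in\mathsf D\}$ has no exact overlaps and has the following properties.
\begin{itemize}
\item[i)] For some positive Borel probabilities it has an ergodic invariant distribution $\mu$ satisfying \eqref{eqn:ass}, with $0<h/\chi<1$ and $\dim_H(\mu)\le\epsilon h/\chi$.
\item[ii)] There are $0<s'<s<1$ and constant probabilities $0<p_i\le r_i^s$ whose self-similar measure gives mass at least $|\Delta|^{s'}$ to arbitrarily short intervals $\Delta$.
\end{itemize}
\end{thm}

In ii) the $L^q$ dimension is at most $qs'/(q-1)$, while the formula of \cite{Shm} gives a value at least $s$. So that formula fails for large $q$. A variant of the construction shows that ``weak Bernoulli'' cannot be replaced by ``isomorphic to a Bernoulli shift''. We do not know whether (P) can be dropped when $\cI$ is finite. Theorem \ref{thm:drop} shows that a proof would have to use the finiteness of the set of ratios.

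The next example illustrates case b) of Corollary \ref{cor:place}.

\begin{example}\label{example}
Let $S_1(x)=ax$, $S_2(x)=ax+1$ and $S_3(x)=bx+d$, where $a,b,d>0$ are algebraically independent and $ab<1$. Let $p_3\equiv1/2$, let $p_1:\R\to[0,1/2]$ be any Borel function and let $p_2=1/2-p_1$. Every ergodic invariant distribution satisfies
\[
\dim_H(\mu)=\min\bigg\{1,\ \frac{2}{\log(ab)}\int\sum_ip_i\log p_i\,d\mu\bigg\}.
\]
\end{example}

Section 2 collects the tools and derives Corollary \ref{cor:place} and Example \ref{example} from Theorem \ref{thm:dim}. The two theorems are proved in Sections 3 and 4.

Several ideas are borrowed. Detecting hidden entropy by adding independent copies is due to \cite{OA} and \cite{KK2}, and measuring it by variance across scales comes from \cite{KK1} and \cite{KK2}. Conditioning on the ratios of blocks goes back to \cite{GSSY}. Lemmas \ref{lem:inv} and \ref{lem:thin} play the roles of the inverse theorem and of uniform entropy dimension in \cite{H}.

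\section{Preliminaries}

We write $|E|$ for the Lebesgue measure of $E$, $B(x,\delta)$ for an open ball and $I(\,\cdot\,;\cdot\mid\cdot\,)$ for conditional mutual information. As usual, $\dim_H(\mu)$ is the least dimension of a set of full measure. Put $w_n=(\omega_1,\dots,\omega_n)$ and $R_n=\rho_1\cdots\rho_n$. Define $L_t$, $t\in\Z$, by $L_0=0$ and $L_t-L_{t-1}=-\log|\rho_t|$. By \eqref{eqn:ass}, almost surely $L_t/t\to\chi$ as $t\to\pm\infty$, and the limits
\[
X_t=\lim_{n\to\infty}S_{\omega_{t+1}}\circ\dots\circ S_{\omega_{t+n}}(0)
\]
exist. Each $X_t$ has law $\mu$, and $X_0=g_n(X_n)=g_n(0)+R_nX_n$.

\begin{lem}\label{lem:cover}
Let $a,b,c>0$. Suppose that for infinitely many $n$ there is a set of at most $2^{bn}$ points whose $2^{-an}$-neighbourhood has measure $\mu$ at least $c$. Then $\dim_H(\mu)\le b/a$.
\end{lem}

\begin{proof}
The upper limit $Y$ of these neighbourhoods has dimension at most $b/a$, and $\mu(Y)\ge c$. By ergodicity, almost surely $X_n\in Y$ for some $n\ge0$. Hence countably many similar copies of $Y$ carry $\mu$.
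\end{proof}

By Markov's inequality, for a discrete variable $Y$ and $y>0$,
\begin{equation}\label{eqn:markov}
\text{some set of at most $2^y$ values of $Y$ has probability}\ \ge1-H(Y)/y .
\end{equation}
Apply this to $g_n$ with $y=(h+\eta)n$. Since $|X_0-g_n(0)|<2^{-(\chi-\eta)n}$ with probability tending to $1$, Lemma \ref{lem:cover} gives the upper bound in \eqref{eqn:dim}.

A measure which is absolutely continuous with respect to some product of probability measures is so with respect to the product of its marginals. Thus any product will do in (P). Suppose that $(\rho_n)$ is weak Bernoulli, i.e.\ the joint law of $(\rho_n)_{n\le0}$ and $(\rho_n)_{n>k}$ approaches the product of their laws in total variation as $k\to\infty$. Let $P^-,P^+$ be the laws of the two halves of the process, and let $\pi$ be a positive probability vector on the set of ratios. The singular part of the law of $(\rho_n)$ with respect to $P^-\otimes\sum_{k\ge1}2^{-k}\pi^{\otimes k}\otimes P^+$ then has arbitrarily small mass. So (P) holds.

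\begin{proof}[Proof of Corollary \ref{cor:place}]
Let $(x_n,i_n)_{n\in\Z}$ be the stationary chain in which $x_n$ has law $\mu$, the letter $i_n$ equals $i$ with probability $p_i(x_{n-1})$, and $x_n=S_{i_n}(x_{n-1})$. It is ergodic because $\mu$ is (cf.\ \cite[Lemma 5]{JR}). Put $\omega_n=i_{1-n}$. Since $x_0=g_n(x_{-n})$, we have $x_0=X_0$. Thus $x_0$ is a function of $(i_n)_{n\le0}$, and the entropy of $\omega$ equals $-\int\sum p_i\log p_i\,d\mu$.

It remains to check (P). In case b) the ratios are independent. In case a) we follow the method of \cite{E} and \cite{JO}. Let $P_x$ be the law of $(i_n)_{n\ge1}$ given $x_0=x$. Put $y_0=0$ and $y_n=S_{i_n}(y_{n-1})$. Fix a positive probability vector $\pi$ on $\cI$, and let $P^*$ be the law on sequences $(i_n)_{n\ge1}$ with conditional probabilities
\[
p^*_{n,i}=(1-2^{-n})p_i(y_{n-1})+2^{-n}\pi_i .
\]
It charges every cylinder. By the Kabanov--Liptser--Shiryaev criterion \cite[Ch.~VII, \S6]{Shi}, we have $P_x\ll P^*$ if
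\[
\sum_n\sum_i\Big(\sqrt{p_i(x_{n-1})}-\sqrt{p^*_{n,i}}\Big)^2<\infty\qquad P_x\text{-a.s.}
\]
Replacing $p^*_{n,i}$ by $p_i(y_{n-1})$ does not affect convergence. Almost surely $|x_n-y_n|<2^{-\chi n/2}$ for large $n$, so the series converges by a) and stationarity. Hence $P_x\ll P^*$ for $\mu$-a.e.\ $x$. This gives (P) for the letters, and so for the ratios.
\end{proof}

In Example \ref{example}, regard the translation part of a composition as a polynomial in $a,b,d$. Its part of degree $j-1$ in $(a,b)$ determines the $j$-th letter, and the ratio determines the length of the word. So there are no exact overlaps, and case b) applies.

We next recall a differentiation theorem (cf.\ \cite[Section 3]{FH}). Let $Y$ be discrete with $H(Y)<\infty$, let $X$ be real and let $\cG$ be a $\sigma$-algebra. For a nondegenerate interval $\Delta\ni X$, let $\iota(\Delta)$ be minus the logarithm of the conditional probability of the observed value of $Y$, given $\cG$ and the event $\{X\in\Delta\}$. Every finite family of intervals has a subfamily with the same union and multiplicity at most $2$. Therefore
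\[
\PP\big(Y=y,\ \sup_\Delta\iota(\Delta)>z\big)\le\min\{\PP(Y=y),2^{1-z}\},
\]
and $\sup_\Delta\iota(\Delta)$ is integrable. As $|\Delta|\to0$, almost surely $\iota(\Delta)$ tends to the conditional information $\iota(0)$ of $Y$ given $\cG$ and $X$. Its mean is $H(Y\mid\cG,X)$.

Let $\cR$ be the $\sigma$-algebra generated by all the ratios $\rho_n$, $n\in\Z$, and let $\cF_t$ be generated by $\cR$ and $(\omega_j)_{j\le t}$. Denote by $\nu_t$ and $\tilde\nu_t$ the conditional laws of $X_t$ given $\cR$ and $\cF_t$, respectively. The next lemma is a variant of results in \cite{FH}, \cite{F} and \cite{MU}, with the same proof.

\begin{lem}\label{lem:exact}
There is $\alpha\in[0,1]$ such that almost surely both $\nu_0$ and $\tilde\nu_0$ have local dimension $\alpha$ at $X_0$. Moreover,
\begin{equation}\label{eqn:info}
I(w_n;X_0\mid\cR)=\alpha\chi n+o(n),\qquad I(w_n;X_n\mid\cR)=o(n).
\end{equation}
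\end{lem}

\begin{proof}
Put $h_0=H(\omega_1\mid\cR,(\omega_j)_{j>1})$. The chain rule gives $H(w_n\mid\cR)=nh_0+o(n)$ and $H(w_n\mid\cR,(\omega_j)_{j>n})=nh_0$. This proves the second part of \eqref{eqn:info}. Let
\[
\phi_n(\delta)=\log\frac{\nu_n(B(X_n,\delta))}{\nu_0(B(X_0,2^{-L_n}\delta))}.
\]
Once $w_n$ is fixed, the events $X_n\in\Delta$ and $X_0\in g_n(\Delta)$ coincide. So $\phi_n(\delta)$ is the difference of the quantities $\iota$ formed with $Y=w_n$, $\cG=\cR$, and $X=X_n$ or $X=X_0$. It is therefore dominated, and as $\delta\to0$ it tends to a limit with mean $I(w_n;X_0\mid\cR)-I(w_n;X_n\mid\cR)$. For $n=1$ call this mean $\alpha\chi$. Since $\phi_n$ telescopes into $n$ shifts of $\phi_1$, the mean is $\alpha\chi n$ in general, and \eqref{eqn:info} follows.

Maker's theorem \cite{M} says that if $f_k\to f$ almost surely, $\sup_k|f_k|$ is integrable and $\sigma$ is the shift, then $\frac1n\sum_{j<n}f_{n-j}\circ\sigma^j\to\E f$ almost surely. Taking $f_k=\phi_1(2^{L_1-L_k})$ we get $\phi_n(1)/n\to\alpha\chi$. For a suitable $c>0$, the integers $n$ with $\nu_n(B(X_n,1))\ge c$ have positive density. Along them $-\log\nu_0(B(X_0,2^{-L_n}))\sim\alpha L_n$, and the quotient of consecutive ones tends to $1$. So $\nu_0$ has local dimension $\alpha$ at $X_0$. In particular $\alpha\in[0,1]$.

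For $\tilde\nu$, the analogue of $\phi_1$ is the conditional information of $\omega_1$ given $\cF_0$, minus the quantity $\iota$ formed with $\omega_1$, $\cF_0$ and $X_0$. The same argument gives the local dimension $I(\omega_1;X_0\mid\cF_0)/\chi$. This equals $\alpha$, because
\[
I(w_n;X_0\mid\cR)=\sum_{j=1}^nI(\omega_j;X_{j-1}\mid\cR,w_{j-1})
\]
and the summands tend to $I(\omega_1;X_0\mid\cF_0)$.
\end{proof}

Our last tool distributes entropy among scales. Let $D$ be a real variable with finitely many values, let $\cG\subset\cH$ be $\sigma$-algebras, and let $Z$ be a standard normal variable independent of everything else. For $u\in\R$ put
\[
O_u=D+2^{-u}Z,\qquad \xi_u=2^u\big(D-\E(D\mid\cG,O_u)\big).
\]
Since $\xi_u=\E(Z\mid\cG,O_u)-Z$, we have
\begin{equation}\label{eqn:mom}
\E(\xi_u^2\mid\cG)\le1,\qquad\E(\xi_u^4\mid\cG)\le48 .
\end{equation}
The integral formula of Guo, Shamai and Verd\'u \cite{GSV}, applied to the conditional laws of $D$, reads
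\begin{equation}\label{eqn:gsv}
H(D\mid\cG)=\int_\R\E\,\xi_u^2\,du .
\end{equation}
Subtracting the same formula for $\cH$ and using orthogonality, we obtain
\begin{equation}\label{eqn:gsv2}
H(D\mid\cG)-H(D\mid\cH)=\int_\R\E\big[\E(\xi_u\mid\cH,O_u)^2\big]\,du .
\end{equation}

\begin{lem}\label{lem:few}
Let $D=\sum_{j=1}^nc_ja_j$, where the $c_j$ are constants and the $a_j$ are arbitrary random elements of a set of $K$ real numbers. Then for every $\cG$ and every $v\in(0,1]$,
\[
|\{u:\E\,\xi_u^2\ge v\}|\le C_0Kn\log(2/v),
\]
where $C_0$ is an absolute constant.
\end{lem}

\begin{proof}
Take $J=\lceil v^{-2}\rceil$ independent copies of $(D,\cG,Z)$, and let $D^*$ be the sum of the copies of $D$. It has at most $(J+1)^{Kn}$ values. Define $\xi^*_u$ for $D^*$, using the trivial $\sigma$-algebra and a new normal variable $Z^*$. By \eqref{eqn:gsv},
\[
\int\E(\xi_u^*)^2\,du\le2Kn\log(2/v).
\]
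So it is enough to bound $\E(\xi^*_{u'})^2$ below by a positive absolute constant whenever $V:=\E\,\xi_u^2\ge v$ and $u'=u+\frac12\log v$.

Put $J'=\lceil1/(vV)\rceil\le J$. Let $\cH$ be generated by the first $J'$ copies of $(\cG,O_u)$ and the remaining copies of $D$. Up to an $\cH$-measurable term, $2^{u'}D^*$ equals $\zeta=\sqrt v\sum_{k\le J'}\xi_u^{(k)}$. We have $\E(\zeta\mid\cH)=0$ and $1\le\E\zeta^2\le2$. By \eqref{eqn:mom}, also $\E\zeta^4\le12+48v^2J'\le108$.

Let $\zeta'$ be a conditionally independent copy of $\zeta$ given $\cH$, and put $Y=\zeta-\zeta'$. Write the posterior variance of $\zeta$ as a double integral, and bound the conditional density of $\zeta+Z^*$ by $(2\pi)^{-1/2}$. This gives the second inequality in
\[
\E(\xi^*_{u'})^2\ge\E\Var(\zeta\mid\cH,\zeta+Z^*)\ge2^{-3/2}\,\E\big(Y^2e^{-Y^2/4}\big).
\]
By Jensen's inequality the last mean is at least $\E Y^2\cdot\exp(-\E Y^4/(4\E Y^2))$. Finally, $\E Y^2\ge2$ and $\E Y^4\le16\cdot108$.
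\end{proof}

\section{The proof of Theorem \ref{thm:dim}}

We begin with a reduction. Since $\mu=\E\nu_0$, Lemma \ref{lem:exact} gives $\dim_H(\mu)\ge\alpha$. It suffices to prove that \eqref{eqn:ass} and (P) imply
\begin{equation}\label{eqn:goal}
\alpha\ge\min\Big\{1,\frac{h-H(\rho_1)}\chi\Big\}.
\end{equation}
Indeed, fix a large finite set of letters. The product $R_\ell$ is determined by the number of occurrences of each of them and by the positions and names of the other letters. Hence $H(R_\ell)=o(\ell)$. The $\ell$-th power of the shift has finitely many ergodic components. Condition on one for which the entropy of $R_\ell$ is at most $H(R_\ell)$, and group the letters into blocks of length $\ell$.

The new process is ergodic and satisfies \eqref{eqn:ass} and (P). Its measure is absolutely continuous with respect to $\mu$, and its exponent is $\ell\chi$. Its entropy is $\ell h$, because the components are shifts of each other, so that the entropies of $g_n$ on them differ by $O(1)$. Thus \eqref{eqn:goal} gives $\dim_H(\mu)\ge\min\{1,(h-H(R_\ell)/\ell)/\chi\}$, and we let $\ell\to\infty$.

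From now on suppose that \eqref{eqn:goal} fails, that is,
\[
\alpha<1,\qquad 4\kappa:=h-H(\rho_1)-\alpha\chi>0 .
\]

The argument runs as follows. A block of $n$ letters has entropy of order $n$ which cannot be seen from $X_0$. Much of it is carried by a set $\Sigma$ of scales which has length $O(n)$ and depends only on the ratios in the block. We do not know where $\Sigma$ lies. The entropy can stay unseen only if the measure is not porous at these scales (Lemma \ref{lem:inv}). As $\alpha<1$, non-porous scales are rare (Lemma \ref{lem:thin}). So many distant blocks have to use the same scales, and (P) forbids this (Lemma \ref{lem:crowd}).

Choose a finite set $\mathcal A\subset\R$ containing $0$ and put $a_j=d_{\omega_j}1_{\mathcal A}(d_{\omega_j})$. We take $\mathcal A$ so large that $H(d_{\omega_1}-a_1)\le\kappa$. For a large $n$ let
\[
D=\sum_{j=1}^nR_{j-1}a_j,\qquad W=(d_{\omega_j}-a_j)_{j=1}^n .
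\]
Choose integers $k_n=\chi n-o(n)$ such that the event $E_n=\{|X_0-g_n(0)|\ge2^{-k_n}\}$ has probability tending to $0$. Let $Q$ be the dyadic interval of length $2^{-k_n}$ containing $g_n(0)$, and let $\cG$ be generated by $\cR$, $W$ and $Q$. Note that $g_n(0)-D$ is $\cG$-measurable.

\begin{lem}\label{lem:hidden}
We have $H(D\mid\cG)\ge3\kappa n-o(n)$, while $I(D;X_0\mid\cG)$ and $I(D;X_n\mid\cG)$ are $o(n)$.
\end{lem}

\begin{proof}
Outside $E_n$, the point $X_0$ leaves three possibilities for $Q$. If $\pi$ is the law of $\omega_1$, then by uniform integrability
\[
H(Q\mid X_0)\le1+\log3+\sum_{j=1}^n\E\big(-1_{E_n}\log\pi(\omega_j)\big)=o(n).
\]
Let $\beta<\alpha$. At most $2^{\beta k_n}$ values of $Q$ have probability at least $2^{-\beta k_n}$ given $\cR$. By Lemma \ref{lem:exact}, the probability that $X_0$ is within $2^{-k_n}$ of one of them tends to $0$. Hence $H(Q\mid\cR)\ge\alpha\chi n-o(n)$, and the same bound holds for $I(Q;X_0\mid\cR)$. As $D$, $W$ and $Q$ are functions of $w_n$, formula \eqref{eqn:info} gives
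\begin{align*}
I(D;X_0\mid\cG)&\le I(w_n;X_0\mid\cR)-I(Q;X_0\mid\cR)=o(n),\\
I(D;X_n\mid\cG)&\le I(w_n;X_n\mid\cR)=o(n).
\end{align*}
By the Abramov--Rokhlin formula, $I(w_n;\cR)/n$ tends to the entropy of the process $(\rho_j)$, which is at most $H(\rho_1)$. Therefore
\begin{align*}
H(D\mid\cG)&=H(g_n\mid\cG)\ge H(g_n\mid\cR,X_0)-H(W)-H(Q\mid X_0)\\
&\ge H(g_n)-I(w_n;\cR)-I(w_n;X_0\mid\cR)-\kappa n-o(n)\ge3\kappa n-o(n).\qedhere
\end{align*}
\end{proof}

Define $\xi_u$ for these $D$ and $\cG$. The results of Section 2 apply conditionally on $\rho_1,\dots,\rho_n$. Put
\[
V(u)=\E(\xi_u^2\mid\rho_1,\dots,\rho_n),\qquad\Sigma=\{u:V(u)\ge v\}.
\]
By Lemma \ref{lem:few} we can choose $v>0$, independent of $n$, so that
\[
\int_{\R\setminus\Sigma}V(u)\,du\le\int_0^v|\{V\ge y\}|\,dy\le\kappa n .
\]
More noise increases the error of estimation, so $V\ge v/4$ on $\Sigma'=\Sigma+[-1,0]$. Also $|\xi_u|\le2^{u-k_n}$, since $Q$ is $\cG$-measurable. Together with \eqref{eqn:gsv} and Lemmas \ref{lem:few} and \ref{lem:hidden}, this shows that for large $n$
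\begin{equation}\label{eqn:sigma}
\E\int_\Sigma\xi_u^2\,du\ge\kappa n,\qquad|\Sigma|\le|\Sigma'|\le An,\qquad\Sigma\subset[\chi n/2,\infty),
\end{equation}
where $A$ does not depend on $n$. We write $\Sigma_t$ and $\Sigma'_t$ for the same sets computed from $\rho_{t+1},\dots,\rho_{t+n}$.

Let $m$ be a large integer. Call a set $G\subset\R$ {\it thin at scale $u$} if the line can be divided into intervals, of lengths between $2^{m-u}$ and $2^{m+1-u}$, such that the $m2^{-u}$-neighbourhood of $G$ fills at most half of each of them.

\begin{lem}\label{lem:inv}
Let $c=\kappa^2/(768A)$ and $m^2\ge384A/\kappa$. If $n$ is large enough, then for every $\cR$-measurable family of sets $G_u$, thin at scale $u$,
\[
\E\,|\{u\in\Sigma:X_0\notin G_u\}|\ge cn .
\]
\end{lem}

\begin{proof}
Let $f_u$ be the Lipschitz function which vanishes at the division points, has derivative $1$ on the neighbourhood of $G_u$, and has a constant derivative on the rest of each interval. Then $|f_u'|\le1$ and $|f_u|\le2^{m-u}$. The point
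\[
X'_u=X_0-2^{-u}\xi_u=\E(D\mid\cG,O_u)+(g_n(0)-D)+R_nX_n
\]
is determined by $\cG$, $O_u$ and $X_n$. The quantity $2^u\xi_u(f_u(X_0)-f_u(X_u'))$ is always at least $-\xi_u^2$. It equals $\xi_u^2$ if $X_0\in G_u$ and $|\xi_u|\le m$. Hence
\[
\xi_u^2\le2^u\xi_uf_u(X_0)-2^u\xi_uf_u(X_u')+2\xi_u^2\,1_{\{|\xi_u|>m\}}+2\xi_u^2\,1_{\{X_0\notin G_u\}} .
\]
Integrate over $u\in\Sigma$ and take the mean. In the first term on the right we may replace $\xi_u$ by $\E(\xi_u\mid\cG,X_0,O_u)$. By the Schwarz inequality and \eqref{eqn:gsv2}, this term contributes at most
\[
2^m\big(An\,I(D;X_0\mid\cG)\big)^{1/2}=o(n).
\]
The second term is treated in the same way, with $X_n$ in place of $X_0$. For the last two terms we use \eqref{eqn:mom}. Denoting by $y$ the mean in the statement, we get from \eqref{eqn:sigma}
\[
\kappa n\le o(n)+96An/m^2+2(48An\,y)^{1/2},
\]
where $o(n)$ does not depend on the family. The assertion follows.
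\end{proof}

We now construct thin sets which catch $X_t$ at most scales, for all starting times $t$ at once. Fix $\alpha'\in(\alpha,1)$. Let $\theta$ be uniform in $[0,1)$ and independent of everything else. For an integer $s$, let $Q_s(x)$ be the interval of the grid $\theta+2^{-s}\Z$ containing $x$. For $t\ge0$ let $\hat\nu_t$ be the law of $\hat X_t=R_tX_t$ given $\cR$, and put
\[
\Lambda_{t,s}(x)=\log\frac{\hat\nu_t(Q_s(x))}{\hat\nu_t(Q_{s+m}(x))},\qquad
b_{t,s}=\PP\big(\Lambda_{t,s}(\hat X_t)>\alpha'm\mid\cR\big).
\]
Here $\Lambda_{t,s}=\infty$ where the denominator vanishes. For every $\beta$, each interval $Q_s$ contains at most $2^{\beta m}$ intervals $Q_{s+m}$ on which $\Lambda_{t,s}\le\beta m$. Finally, let
\[
\tau(s)=\min\{t\ge0:L_t>s\},\qquad b_s=\max_{0\le t<\tau(s-m)}b_{t,s}\quad(s\ge m).
\]

\begin{lem}\label{lem:thin}
Let $\eta>0$. If $m$ is large enough, then almost surely
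\[
\limsup_{N\to\infty}\frac1N\sum_{m\le s<N}b_s\le\eta .
\]
\end{lem}

\begin{proof}
We fix a typical sequence of ratios, and write $\PP_\rho$, $\E_\rho$, $H_\rho$ for the conditional quantities. Note that $\tau(N)\sim N/\chi$. Let $t(s)$ attain the maximum in $b_s$, and put $\Lambda_s=\Lambda_{t(s),s}(\hat X_{t(s)})$.

\smallskip
{\it Claim 1. We have $\limsup_N\frac1N\sum_{m\le s<N}\E_\rho\Lambda_s\le(\alpha+o(1))m$ as $m\to\infty$.}

Put
\[
e_{t,s}=\E_\rho\Lambda_{t,s}(\hat X_t)=H_\rho\big(Q_{s+m}(\hat X_t)\mid Q_s(\hat X_t),\theta\big).
\]
Given $\omega_j$, the variables $\hat X_{j-1}$ and $\hat X_j$ differ by a constant. As $\theta$ is uniform, $e_{j-1,s}$ and $e_{j,s}$ become equal after further conditioning on $\omega_j$. Hence $e_{j,s}\le e_{j-1,s}+l_{j,s}$, where
\[
l_{j,s}=H_\rho\big(\omega_j\mid Q_s(\hat X_j),\theta\big)-H_\rho\big(\omega_j\mid Q_{s+m}(\hat X_j),\theta\big)\ge0 .
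\]
Consequently $\E_\rho\Lambda_s\le e_{0,s}+\sum_{1\le j<\tau(s-m)}l_{j,s}$. In this sum $s\ge L_j+m$, so $Q_s(\hat X_j)$ confines $X_j$ to an interval of length at most $2^{-m}$. For a fixed $j$, the sum of $l_{j,s}$ over such $s$ telescopes. It is at most $m\epsilon_j$, where
\[
\epsilon_j=\E_\rho\sup_{|\Delta|\le2^{-m}}\big(\iota(\Delta)-\iota(0)\big)
\]
and $\iota$ is formed with $\omega_j$, $\cR$ and $X_j$. The sequence $(\epsilon_j)$ is stationary and ergodic, and $\E\epsilon_1\to0$ as $m\to\infty$. We obtain
\[
\sum_{m\le s<N}\E_\rho\Lambda_s\le mH_\rho\big(Q_{N+m}(X_0)\mid Q_0(X_0),\theta\big)+m\sum_{1\le j<\tau(N)}\epsilon_j .
\]
A compactly supported measure with local dimension $\alpha$ almost everywhere has entropy dimension $\alpha$ \cite{Y}. Applying this to the restrictions of $\nu_0$ to unit intervals, we see that the first term is $\alpha mN+o(N)$. The second is $mN\,\E\epsilon_1/\chi+o(N)$. This proves the claim.

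\smallskip
{\it Claim 2. If $\beta<\alpha$, then $\limsup_N\frac1N\sum_{m\le s<N}\PP_\rho(\Lambda_s\le\beta m)=o(1)$ as $m\to\infty$.}

Fix $\beta'\in(\beta,\alpha)$ and a large integer $K$. The integers $s$ with $L_{\tau(s)}>s+K$ have upper density at most $\E(L_1 1_{\{L_1>K\}})/\chi$, which is small. Take any other $s$ and put $j=\tau(s)\ge t(s)$. The variable $\hat X_{t(s)}-R_jX_j$ is $\cF_j$-measurable. So if $|X_j|\le m$ and $\Lambda_s\le\beta m$, then $X_j$ lies in one of at most $(2m+2)2^{\beta m}$ intervals of length at most $2^{K-m}$, which are determined by $\cF_j$ and $\theta$. Thus $\PP_\rho(\Lambda_s\le\beta m)\le\gamma_j$, where
\[
\gamma_j=\PP_\rho\Big(|X_j|>m\ \text{ or }\ \tilde\nu_j\big(B(X_j,2^{K+1-m})\big)>2^{-\beta'm}\Big)+(2m+2)2^{(\beta-\beta')m}.
\]
Each $j$ arises from at most $K$ values of $s$. By the ergodic theorem these $s$ contribute at most $K\,\E\gamma_0/\chi$. By Lemma \ref{lem:exact} this tends to $0$ as $m\to\infty$, and the claim follows.

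\smallskip
Since $\Lambda_s\ge0$ and $\beta<\alpha<1$, we have
\[
\E_\rho\Lambda_s/m\ge\beta-\PP_\rho(\Lambda_s\le\beta m)+(\alpha'-\alpha)b_s .
\]
It remains to average over $s$, and to take $\beta$ close to $\alpha$ and then $m$ large.
\end{proof}

The next lemma is the only place where (P) is used. Call a pair $(t,u)$ with $u\in\Sigma_t$ {\it crowded} if $L_t+u\in L_j+\Sigma_j$ for more than $Mn$ integers $j\ge t+n$.

\begin{lem}\label{lem:crowd}
For every $\eta>0$ there is $M$, independent of $n$, such that
\[
\E\,|\{u:(t,u)\text{ is crowded}\}|\le\eta n .
\]
\end{lem}

\begin{proof}
Put $\Phi(x)=\frac1n\sharp\{j\ge0:x\in L_j+\Sigma_j\}$. We first show that
\begin{equation}\label{eqn:phi}
\sup_x\PP(\Phi(x)>M)\to0\quad\text{as }M\to\infty,\text{ uniformly in }n.
\end{equation}
Call $t$ regular if at most $K$ integers $j\ge t$ satisfy $L_j\le L_t+1$. Let $\Phi^k$ be defined as $\Phi$ with the restriction $j<k$, and let $\Phi_t^k$ be the same function of the sequence shifted by $t$. Fix $x$. If $0\le t<T$ and $\Phi^k_t(x)>M$, then
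\[
F=\frac1n\sum_{0\le j<T+k}1_{L_j+\Sigma'_j}
\]
exceeds $M$ on the interval $[L_t+x-1,L_t+x]$. For regular $t$ these intervals cover each point at most $K$ times. Since $\int F\le A(T+k)$, there are at most $KA(T+k)/M$ such regular $t$. Take the mean, let $T\to\infty$ and then $k\to\infty$. We get
\[
\PP(\Phi(x)>M)\le KA/M+\PP(0\text{ is not regular}).
\]
The last probability is small for large $K$, which proves \eqref{eqn:phi}.

By stationarity we may take $t=-n$. We have to bound the mean measure of $\{x\in L_{-n}+\Sigma_{-n}:\Phi(x)>M\}$. The set $L_{-n}+\Sigma_{-n}$ depends only on $(\rho_j)_{j\le0}$, and $\Phi$ depends only on $(\rho_j)_{j\ge1}$. Let $\psi$ be the density provided by (P). For every $C$ the mean is at most
\[
An\,\PP(\psi>C)+CAn\sup_x\PP(\Phi(x)>M).
\]
Choose $C$ and then $M$.
\end{proof}

We can now finish the proof. We choose the constants in the following order:
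\begin{itemize}
\item $M$, by Lemma \ref{lem:crowd} with $\eta=c/4$;
\item $m$, so large that Lemma \ref{lem:thin} holds with $\eta=c/(4(M+1)\chi)$, that $m^2\ge384A/\kappa$ and that $3(2m+2)2^{\alpha'm}\le2^{m-1}$;
\item $n$, so large that \eqref{eqn:sigma} and Lemma \ref{lem:inv} hold, that $\chi n/4\ge2m+1$ and that $A\,\PP(\sup_{j\le0}L_j>\chi n/4)\le c/8$;
\item $U$, so large that $\E|\Sigma\cap(U,\infty)|\le cn/8$.
\end{itemize}
For $t\ge0$ and $u\in\R$ put $s(t,u)=\lfloor L_t+u\rfloor-m$. By the choice of $m$, the set $R_t^{-1}\{\Lambda_{t,s(t,u)}\le\alpha'm\}$ is thin at scale $u$. Apply Lemma \ref{lem:inv}, for each value of $\theta$, to these sets and to the process shifted by $t$. It shows that
\[
\Psi_T=\frac1{nT}\sum_{0\le t<T}\int_{\Sigma_t}b_{t,s(t,u)}\,du
\]
satisfies $\E\Psi_T\ge c$. As $\Psi_T\le A$, Fatou's lemma gives $\E\limsup\Psi_T\ge c$.

Discard the crowded pairs $(t,u)$, the pairs with $u>U$, and those with $\sup_{j\le t}L_j>L_t+\chi n/4$. By the ergodic theorem they contribute at most $c/2$ to $\limsup\Psi_T$. Consider a remaining pair and put $s=s(t,u)$. Since $u\ge\chi n/2$, we have $L_j\le s-m$ for all $j\le t$. Hence $t<\tau(s-m)$ and $b_{t,s}\le b_s$. Moreover $m\le s\le\chi T+o(T)$.

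A given number equals $L_t+u$ for at most $(M+1)n$ remaining pairs, because the one with the least $t$ is not crowded. So the remaining pairs contribute at most
\[
\limsup_{T\to\infty}\frac{M+1}T\sum_{m\le s\le\chi T+o(T)}b_s\le\frac c4 .
\]
Thus $\limsup\Psi_T\le3c/4$ almost surely. This contradiction proves \eqref{eqn:goal} and the theorem.\qed

\section{The proof of Theorem \ref{thm:drop}}

We choose the ratios so that distant blocks do use the same scales. The point $X_0$ will then depend on the translations only through a small number of sums.

Fix a large integer $\beta$, then a large integer $J_0$, and then a small $\lambda>0$. Put
\[
\beta_k=2^k\beta,\quad J_{k+1}=\beta_k^{J_k}\quad(k\ge0),\qquad N_1=1,\quad N_{k+1}=J_kN_k\quad(k\ge1).
\]
The number
\[
\delta=\sum_{k\ge0}\Big(\frac{\log3}{\beta_k}+\frac{\log(2J_k+1)}{J_k}\Big)
\]
is as small as we wish. Choose algebraically independent numbers $z_{k,j}>0$, for $k\ge0$ and $0\le j<J_k$, with
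\[
\big|\log z_{k,j}-N_{k+1}\beta_k^{\,j}\log\lambda\big|\le\frac{2^{-k}\lambda}{J_k\beta_k}.
\]
For $k\ge1$ write each $a\in\{0,\dots,J_k-1\}$ in base $\beta_{k-1}$, as $a=\sum_{j<J_{k-1}}a_j\beta_{k-1}^{\,j}$, and put
\[
m_{k,a}=\prod_{j<J_{k-1}}z_{k-1,j}^{\,a_j},\qquad c_{k,a}=m_{k,a}+z_{k,a},\qquad c_{0,j}=z_{0,j}.
\]
Then $m_{k,a}=\lambda^{N_ka}(1+O(2^{-k}\lambda))$ and $z_{k,a}/m_{k,a}=O(\lambda^{N_k})$. Hence
\begin{equation}\label{eqn:size}
\sum_{k\ge1}\max_a\big|\log(c_{k,a}\lambda^{-N_ka})\big|=O(\lambda).
\end{equation}
Let $\mathsf D$ consist of the $2^{J_0}$ numbers $\sum_{j<J_0}\pm z_{0,j}$, and let $\mathsf R$ consist of the numbers
\[
r_{k,a}=\frac{c_{k,a+1}}{c_{k,a}}\prod_{1\le i<k}\frac{c_{i,0}}{c_{i,J_i-1}},\qquad k\ge1,\quad0\le a<J_k-1 .
\]
Since $N_k-\sum_{1\le i<k}(J_i-1)N_i=1$, estimate \eqref{eqn:size} gives $\mathsf R\subset[\lambda/2,2\lambda]$.

For a fixed $k\ge1$ the numbers $c_{k,a}$, and hence the numbers $r_{k,a}$, are algebraically independent over the field generated by the $z_{i,j}$ with $i<k$. So we may treat all the ratios and the $z_{0,j}$ as independent variables. The word $(r_1,d_1),\dots,(r_n,d_n)$ gives the map with ratio $r_1\cdots r_n$ and translation $\sum_jr_1\cdots r_{j-1}d_j$. The terms of this sum are nonzero and have different degrees, so the map determines the word. Thus there are no exact overlaps.

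Consider the integers $0\le n<N_K$, written as $n=\sum_{k=1}^{K-1}j_kN_k$ with $0\le j_k<J_k$. Give $n$ the weight $\prod_{k=1}^{K-1}c_{k,j_k}$, which is comparable to $\lambda^n$ by \eqref{eqn:size}. The ratios were defined so that the quotient of two consecutive weights belongs to $\mathsf R$.

\begin{lem}\label{lem:sum}
Let $K\ge2$. There is a set of at most $2^{\delta J_0N_K}$ points such that every sum
\[
\sum_{j_0,\dots,j_{K-1}}e(j_0,\dots,j_{K-1})\prod_{k=0}^{K-1}c_{k,j_k},\qquad e(j_0,\dots,j_{K-1})\in\{-1,0,1\},
\]
is within $4\lambda^{N_K}$ of this set.
\end{lem}

\begin{proof}
Omitting the second indices, we have the identity
\[
c_0\cdots c_{K-1}=z_0\cdots z_{K-1}+\sum_{k=1}^{K-1}z_0\cdots z_{k-1}\,m_k\,c_{k+1}\cdots c_{K-1}.
\]
The first term contributes at most $\prod_{k<K}\sum_jz_{k,j}\le\prod_{k<K}4\lambda^{N_{k+1}}\le4\lambda^{N_K}$.

In the $k$-th term of the sum, the pair $(j,a)=(j_{k-1},j_k)$ enters only through the product $z_{k-1,j}m_{k,a}$. Fix the other indices. A fraction $1/\beta_{k-1}$ of the pairs have the digit $a_j$ equal to $\beta_{k-1}-1$, and we record their coefficients $e$ separately. For every other pair the product is one of the $J_k$ numbers $m_{k,a'}$. For each $a'$ we record the sum of the corresponding coefficients, an integer of modulus at most $J_{k-1}$.

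These records determine the contribution of the $k$-th term. There are $J_0N_K$ multi-indices, so the logarithm of the number of possible records is at most
\[
J_0N_K\Big(\frac{\log3}{\beta_{k-1}}+\frac{\log(2J_{k-1}+1)}{J_{k-1}}\Big).
\]
Summing over $k$ completes the proof.
\end{proof}

We now define the process. Let $y$ be a uniformly distributed point of the adding machine $\prod_{k\ge1}\{0,\dots,J_k-1\}$, and give the site $n\in\Z$ the address $y+n$. A {\it block of level $k$} is a maximal interval of sites on which the coordinates of index at least $k$ are constant. It has $N_k$ sites. The {\it nominal ratio} at $n$ is
\[
\prod_{k\ge1}\frac{c_{k,(y+n+1)_k}}{c_{k,(y+n)_k}}\in\mathsf R .
\]
To obtain positive probabilities we disturb this sequence slightly. Mark each block of level $k\ge2$ independently with probability $1/N_k$. Almost surely every site lies in finitely many marked blocks. Call it {\it clean} if it lies in none. In each maximal marked block, permute the nominal ratios uniformly at random, and call the resulting sequence $(\rho_n)$. Let $d_n$ be uniform in $\mathsf D$, independent of each other and of everything else, and put $\omega_n=(\rho_n,d_n)$.

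This process is a factor of the product of the adding machine and a Bernoulli shift, so it is ergodic. The ratio $r_{k,a}$ has frequency $1/N_{k+1}$. Therefore
\begin{equation}\label{eqn:hrho}
\begin{split}
H(\rho_1)\le\sum_{k\ge1}\frac{\log N_{k+1}}{N_k}&=\log J_1+\sum_{k\ge2}\Big(\frac{\log N_k}{N_k}+\frac{\log\beta_{k-1}}{N_{k-1}}\Big)\\
&\le\log J_1+\log\beta_1+1 .
\end{split}
\end{equation}
In particular \eqref{eqn:ass} holds, and $H(\omega_1)<\chi$ if $\lambda$ is small.

\smallskip
{\it Proof of i).} Let $\mu$ be the law of $X_0$ and put $p_i(x)=\PP(\omega_1=i\mid X_1=x)$. Then $\mu$ is invariant for these probabilities. A $\mu$-invariant set $E$ satisfies $1_E(X_0)=1_E(X_1)$ almost surely, so it is trivial, and $\mu$ is ergodic by \cite[Corollary 4]{JR}. The letters of the Markov chain have the same one-dimensional distribution as $\omega$. Its entropy is $h=H(\omega_1\mid X_1)$, so that
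\[
J_0\le h\le H(\omega_1)<\chi .
\]

Let us check that the $p_i$ are positive $\mu$-a.e.; they can then be redefined on a null set. Fix $n\le0$. Almost surely, for some $k\ge2$, the sites $n$ and $1$ lie in one block $B$ of level $k$, and no larger block containing $B$ is marked. On this event, condition on $y$ and on the marks and permutations of all blocks not contained in $B$. The ratios outside $B$ are then fixed. Those in $B$ form an arrangement of the nominal ones, and every arrangement has positive probability. Hence exchanging the coordinates $n$ and $1$ preserves the null sets of the law of $(\rho_j)$.

Fix $r\in\mathsf R$ and let $F$ be the event on which $\PP(\rho_1=r\mid\rho_2,\rho_3,\dots)=0$. The set $F\cap\{\rho_1=r\}$ is null, and therefore so is $F\cap\{\rho_n=r\}$ for every $n\le0$. By ergodicity $F$ is null. As $d_1$ is uniform and independent of all the other variables, the $p_i$ are positive.

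It remains to estimate the dimension. Let $B$ be the block of level $K$ containing the site $1$, let $n_*$ be its last site and put $N=N_K$. With probability at least $1/2-o(1)$, we have $n_*\ge N/2$ and no larger block containing $B$ is marked. We work on this event. Record the position of $B$, the marks and permutations of the blocks contained in $B$, and the $d_n$ at the sites of the marked ones. For large $K$ these data have entropy at most
\[
\log N+N\sum_{k\ge2}\frac{1+\log N_k+J_0}{N_k}\le N .
\]
They determine the numbers $R_{n-1}$, $1\le n\le n_*$, in the series $X_0=\sum_{n\ge1}R_{n-1}d_n$. They also determine the terms at those sites of $B$ which are not clean.

A permutation does not change the product of the ratios in a block. So at the clean sites $n\ge1$ of $B$ we have
\[
R_{n-1}=C_B\prod_{k=1}^{K-1}c_{k,(y+n)_k},
\]
where $C_B$ is determined by the data. By \eqref{eqn:size}, $C_B\lambda^N=O((2\lambda)^{n_*})$. The sum over these sites is $C_B$ times a sum of the kind considered in Lemma \ref{lem:sum}. The sites after $n_*$ contribute $O((2\lambda)^{n_*})$.

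Thus, on our event and for large $K$, the point $X_0$ is within $(2\lambda)^{N/3}$ of a discrete variable of entropy at most $(\delta J_0+1)N$. By \eqref{eqn:markov}, this variable belongs with probability at least $3/4$ to a set of at most $2^{4(\delta J_0+1)N}$ points. Since $\chi\le\log(2/\lambda)\le3\log(1/(2\lambda))$, Lemma \ref{lem:cover} gives
\[
\dim_H(\mu)\le\frac{12(\delta J_0+1)}{\log(1/(2\lambda))}\le36\Big(\delta+\frac1{J_0}\Big)\frac h\chi\le\epsilon\,\frac h\chi .
\]

\smallskip
{\it Proof of ii).} Now choose the letters independently, with $p_i=\PP(\omega_1=i)$. Then $p_i\le2^{-J_0}/J_1\le r_i^s$, where
\[
s=\frac{J_0+\log J_1}{\log(2/\lambda)}<1 .
\]
Consider the word formed by the first $N_K-1$ nominal ratios of a block of level $K$. It contains each $r_{k,a}$ with $k<K$ exactly $N_K/N_{k+1}$ times, so its probability is at least $2^{-N_KH(\rho_1)}$. If the sequence of ratios begins with this word, then by Lemma \ref{lem:sum} the limit point lies in one of at most $2^{\delta J_0N_K}$ intervals of length $O((2\lambda)^{N_K})$. One of these intervals has mass at least $2^{-N_K(H(\rho_1)+\delta J_0)}$. By \eqref{eqn:hrho}, assertion ii) holds for any $s'$ with
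\[
\frac{\log J_1+\log\beta_1+1+\delta J_0}{\log(1/(2\lambda))}<s'<s .
\]
Such an $s'$ exists if $\delta<1/2$, $J_0>2(\log\beta_1+1)$ and $\lambda$ is small.\qed

\medskip
Finally, we describe the variant mentioned in the introduction. Omit the marks, and add the map $x\mapsto x+d_*$, where $d_*$ is transcendental over the field generated by the $z_{k,j}$. There are still no exact overlaps. At each time toss a fair coin, and either use the new map or use the next letter of the old process.

The new process is a factor of an inverse limit of mixing finite Markov chains, whose states are the address modulo $N_k$, the coin and the translation. By Ornstein's theorems \cite{Or} it is isomorphic to a Bernoulli shift. Its exponent is $\chi/2$ and its entropy is at least $J_0/2$. In the proof of i) we have only to record the numbers of new letters preceding each of at most $N$ old ones, which adds at most $2N$ to the entropy. So \eqref{eqn:dim} fails for this process too.

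\begin{thebibliography}{WWWW}

\bibitem[Ba]{Ba}
S. Baker,
\newblock Iterated function systems with super-exponentially close cylinders,
\newblock {\it Adv. Math.} 379 (2021), 107548.

\bibitem[BK]{BK}
B. B\'ar\'any, A. K\"aenm\"aki,
\newblock Super-exponential condensation without exact overlaps,
\newblock {\it Adv. Math.} 379 (2021), 107549.

\bibitem[BSSS]{BSSS}
B. B\'ar\'any, K. Simon, B. Solomyak, A. \'Spiewak,
\newblock Typical absolute continuity for classes of dynamically defined measures,
\newblock {\it Adv. Math.} 399 (2022), 108258.

\bibitem[E]{E}
J. H. Elton,
\newblock An ergodic theorem for iterated maps,
\newblock {\it Ergodic Theory Dynam. Systems} 7 (1987), 481--488.

\bibitem[F]{F}
D.-J. Feng,
\newblock Dimension of invariant measures for affine iterated function systems,
\newblock {\it Duke Math. J.} 172 (2023), 701--774.

\bibitem[FH]{FH}
D.-J. Feng, H. Hu,
\newblock Dimension theory of iterated function systems,
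\newblock {\it Comm. Pure Appl. Math.} 62 (2009), 1435--1500.

\bibitem[GSSY]{GSSY}
D. Galicer, S. Saglietti, P. Shmerkin, A. Yavicoli,
\newblock $L^q$ dimensions and projections of random measures,
\newblock {\it Nonlinearity} 29 (2016), 2609--2640.

\bibitem[GSV]{GSV}
D. Guo, S. Shamai, S. Verd\'u,
\newblock Mutual information and minimum mean-square error in Gaussian channels,
\newblock {\it IEEE Trans. Inform. Theory} 51 (2005), 1261--1282.

\bibitem[H]{H}
M. Hochman,
\newblock On self-similar sets with overlaps and inverse theorems for entropy,
\newblock {\it Ann. of Math. (2)} 180 (2014), 773--822.

\bibitem[JO]{JO}
A. Johansson, A. \"Oberg,
\newblock Square summability of variations of $g$-functions and uniqueness of $g$-measures,
\newblock {\it Math. Res. Lett.} 10 (2003), 587--601.

\bibitem[JR]{JR}
J. Jaroszewska, M. Rams,
\newblock On the Hausdorff dimension of invariant measures of weakly contracting on average measurable IFS,
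\newblock arXiv:0707.3532.

\bibitem[JRa]{JRa}
T. Jordan, A. Rapaport,
\newblock Dimension of ergodic measures projected onto self-similar sets with overlaps,
\newblock {\it Proc. London Math. Soc. (3)} 122 (2021), 191--206.

\bibitem[KK1]{KK1}
S. Kittle, C. Kogler,
\newblock Dimension of contracting on average self-similar measures,
\newblock preprint, 2025.

\bibitem[KK2]{KK2}
S. Kittle, C. Kogler,
\newblock The exact overlaps conjecture for self-similar measures on the real line,
\newblock arXiv:2610.10511.

\bibitem[M]{M}
P. T. Maker,
\newblock The ergodic theorem for a sequence of functions,
\newblock {\it Duke Math. J.} 6 (1940), 27--30.

\bibitem[MU]{MU}
E. Mihailescu, M. Urba\'nski,
\newblock Random countable iterated function systems with overlaps and applications,
\newblock {\it Adv. Math.} 298 (2016), 726--758.

\bibitem[OA]{OA}
OpenAI,
\newblock The entropy-rate dimension formula for self-similar measures on the line,
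\newblock preprint, 2026, github.com/openai/math.

\bibitem[Or]{Or}
D. S. Ornstein,
\newblock {\it Ergodic Theory, Randomness, and Dynamical Systems},
\newblock Yale University Press, 1974.

\bibitem[Shi]{Shi}
A. N. Shiryaev,
\newblock {\it Probability}, 2nd ed.,
\newblock Springer, 1996.

\bibitem[Shm]{Shm}
P. Shmerkin,
\newblock On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions,
\newblock {\it Ann. of Math. (2)} 189 (2019), 319--391.

\bibitem[Y]{Y}
L.-S. Young,
\newblock Dimension, entropy and Lyapunov exponents,
\newblock {\it Ergodic Theory Dynam. Systems} 2 (1982), 109--124.

\end{thebibliography}

\end{document}
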